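\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=20mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Floc}{{\mathcal F}_{\rm loc}}
\newcommand{\dd}{{\rm d}}
\newcommand{\en}[1]{\mu^{(c)}_{\langle #1\rangle}}

\begin{document}

\title{A short proof of the volume and big jump bounds\\
for the essential spectrum of regular Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiozawa's upper bounds for the bottom of the essential spectrum
of a regular Dirichlet form, which involve the growth or decay of the volume and the rate of big jumps.
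One sequence of test functions covers both infinite and finite volume, and recurrence is never used.
\end{abstract}

\section{Introduction}

The subject of this note is the bottom $\lambda_e$ of the essential spectrum
of a regular Dirichlet form with no killing part.
Shiozawa \cite[Theorems 3.2 and 3.6]{S25} bounded $\lambda_e$ from above by means of the rate of big jumps
and the exponential rate at which the volume grows or, if the total volume is finite, decays.
We derive both of his theorems (Theorems \ref{thm:infinite} and \ref{thm:finite})
from one estimate (Theorem \ref{thm:main}), whose proof takes about a page.

Bounds of this kind originate with Brooks \cite{B81,B84}, who treated complete Riemannian manifolds.
Notarantonio \cite{N98} carried the bound for infinite volume over to strongly local forms,
and Folz \cite{F14} to weighted graphs.
Haeseler-Keller-Wojciechowski \cite{HKW13} proved it for regular Dirichlet forms
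with an intrinsic metric in the sense of \cite{FLW14},
and shortened the argument by using test functions which tend weakly to zero.
On manifolds, Chen-Xiong \cite[Section 5]{CX24} gave further proofs of Brooks-type bounds,
with separate arguments for growth and decay.
None of these results contains the big jump term.

The proof in \cite{S25} follows \cite{HKW13}.
It uses one family of test functions for infinite volume,
and another, which requires recurrence, for finite volume.
Each family calls for its own proof of weak convergence,
a pointwise inequality checked in five or six cases,
and a comparison of norms based on estimates of the volume at the two radii $R$ and $R/2$.

We use instead the single family
\[
f_n=\left(e^{\alpha\rho}\wedge ne^{-\alpha\rho}-c_n\right)\vee0,
\]
where $\rho$ is the length function.
The point is that the cutting level $c_n$ is chosen \emph{after} $n$,
and so small that the error caused by the cut is bounded.
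Since $f_n$ converges to $e^{\alpha\rho}$, which is not square integrable,
Fatou's lemma gives $\|f_n\|\to\infty$.
This one fact yields the weak convergence and makes the error negligible.
Moreover, $\log(f_n+c_n)$ is an $\alpha$-Lipschitz function of $\rho$,
and this replaces the case-by-case computations.

Several ingredients are borrowed.
The profile $e^{\alpha\rho}\wedge ne^{-\alpha\rho}$,
and the idea of playing the decay of $e^{-\alpha\rho}$ against the non-integrability of $e^{2\alpha\rho}$,
come from Brooks' Agmon-type argument \cite{B81} (see also \cite[Theorem 2]{N98}).
The divergence of $\int e^{2\alpha\rho}$ is also used for finite volume in \cite[Theorem 5.2]{CX24}.
Cutting off by subtracting a constant, the comparison function $g_n$,
and the form of inequality \eqref{eq:pointwise} are taken from \cite{HKW13}, where the constant is $1$.
The bound on big jumps by their total rate is that of \cite{S25}.

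Section \ref{sect:prelim} describes the setting, and Section \ref{sect:bound} contains the theorems and their proofs.

\section{Preliminaries}\label{sect:prelim}

Our terminology is that of \cite{FOT11}.
We fix a locally compact separable metric space $(E,d)$, a Radon measure $m$ on $E$ of full support,
and a regular Dirichlet form $(\cE,\cF)$ on $L^2(E;m)$.
The norm of $L^2(E;m)$ is written $\|\cdot\|$.
We denote by $C(E)$ the continuous functions on $E$, by $C_0(E)$ those of compact support,
and by $\Floc$ the functions which agree a.e.\ with a member of $\cF$ on each relatively compact open set.
For $u\in\Floc$, let $\en{u}$ be the strongly local part of its energy measure.
Its density with respect to $m$, when there is one, is written $\Gamma^{(c)}(u)$.

\begin{assum}\label{assum:BD}
There is a kernel $J(x,\dd y)$ on $E$ such that the measure $J(x,\dd y)m(\dd x)$ is symmetric and
\[
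\cE(u,u)=\frac12\en{u}(E)+\iint_{x\ne y}(u(x)-u(y))^2\,J(x,\dd y)m(\dd x),
\quad u\in\cF\cap C_0(E).
\]
\end{assum}

We need two standard facts, which hold for every regular Dirichlet form.
The first is that for $u\in\Floc\cap C(E)$ and locally Lipschitz $\Phi:{\mathbb R}\to{\mathbb R}$,
\begin{equation}\label{eq:domain}
\Phi(u)\in\Floc\cap C(E),\qquad\text{and}\qquad \Floc\cap C_0(E)\subset\cF.
\end{equation}
Indeed, the first relation follows from the Markov property and $1\in\Floc$.
For the second, let $f\in\Floc\cap C_0(E)$.
Take $\chi\in\cF\cap C_0(E)$ equal to $1$ on the support of $f$,
and a bounded $\tilde f\in\cF$ equal to $f$ a.e.\ near the support of $\chi$.
Then $f=\chi\tilde f\in\cF$, because the bounded members of $\cF$ form an algebra \cite[Theorem 1.4.2]{FOT11}.

The second fact consists of the chain rule \cite[Theorem 3.2.2]{FOT11}
and the truncation property (\cite{M94}; see \cite[Section 2]{FLW14}).
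For $u,v\in\Floc\cap C(E)$ and $\Phi\in C^1({\mathbb R})$, they read
\begin{equation}\label{eq:chain}
\en{\Phi(u)}=\Phi'(u)^2\en{u},\qquad
\en{u\vee v}={\bf 1}_{\{u>v\}}\en{u}+{\bf 1}_{\{u\le v\}}\en{v}.
\end{equation}
Changing signs gives the corresponding formula for $u\wedge v$.

The remaining two hypotheses of \cite{S25} are as follows.

\begin{assum}\label{assum:length}
For every $r>0$ we are given $\rho_r\in\Floc\cap C(E)$ with $\en{\rho_r}\ll m$,
and a positive function $F_r\in C(E\times E)$, increasing in $r$, such that the quantities
\begin{align*}
M_1(r)&=\esssup_{x\in E}\Gamma^{(c)}(\rho_r)(x)
+\esssup_{x\in E}\int_{0<d(x,y)\le F_r(x,y)}(\rho_r(x)-\rho_r(y))^2\,J(x,\dd y),\\
M_2(r)&=\esssup_{x\in E}\int_{d(x,y)>F_r(x,y)}J(x,\dd y)
\end{align*}
are finite.
\end{assum}

For a function $\rho$ on $E$, put $K_\rho(R)=\{x\in E\mid\rho(x)\le R\}$.

\begin{assum}\label{assum:compact}
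The sets $K_{\rho_r}(R)$, $r,R>0$, are compact.
\end{assum}

Since $\rho_r$ is continuous, every compact set lies in $K_{\rho_r}(R)$ for large $R$.

\section{Upper bounds for the bottom of the essential spectrum}\label{sect:bound}

Let $L$ be the generator of $(\cE,\cF)$, and let $\lambda_e=\inf\sigma_{\rm ess}(-L)$, with $\inf\emptyset=\infty$.
The only spectral theory we use is the following well-known criterion.

\begin{prop}[{\cite[Proposition 2.1]{HKW13}}]\label{prop:persson}
If $u_n\in\cF$, $\|u_n\|=1$ and $u_n\to0$ weakly in $L^2(E;m)$, then
$\lambda_e\le\liminf_{n\to\infty}\cE(u_n,u_n)$.
\end{prop}

\begin{proof}
For $0\le\lambda<\lambda_e$, the spectral projection $P$ of $-L$ for $[0,\lambda]$ has finite rank.
Hence $\cE(u_n,u_n)\ge\lambda(1-\|Pu_n\|^2)\to\lambda$.
\end{proof}

\subsection{Arbitrary volume}

In this subsection only Assumption \ref{assum:BD} is in force.
Let $\rho\in\Floc\cap C(E)$ be such that $\en{\rho}\ll m$ and $K_\rho(R)$ is compact for all $R>0$.
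Put $\varphi(t)=1-1/\cosh t$ and, for $\alpha>0$,
\[
\Lambda_\rho(\alpha)=\esssup_{x\in E}\left\{\frac{\alpha^2}{2}\Gamma^{(c)}(\rho)(x)
+2\int_{y\ne x}\varphi\bigl(\alpha(\rho(x)-\rho(y))\bigr)\,J(x,\dd y)\right\}.
\]

\begin{thm}\label{thm:main}
Suppose that $\alpha>0$ satisfies
\[
{\rm (A)}\quad\liminf_{R\to\infty}e^{-2\alpha R}\,m(K_\rho(R))=0,
\qquad\qquad
{\rm (B)}\quad\int_Ee^{2\alpha\rho}\,\dd m=\infty.
\]
Then $\lambda_e\le\Lambda_\rho(\alpha)$.
\end{thm}

To define the test functions, fix $n\ge1$.
By (A), there is $R_n>0$ such that $c_n=ne^{-\alpha R_n}$ and $K_n=K_\rho(R_n)$ satisfy
\begin{equation}\label{eq:choice}
c_n\le1/n,\qquad c_n^2\,m(K_n)\le1.
\end{equation}
We set
\[
v_n=\left(e^{\alpha\rho}\wedge ne^{-\alpha\rho}\right)\vee c_n,\qquad f_n=v_n-c_n.
\]
Outside the compact set $K_n$ we have $v_n=c_n$, and so $f_n\in\cF\cap C_0(E)$ by \eqref{eq:domain}.

\begin{lem}\label{lem:weak}
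As $n\to\infty$, we have $\|f_n\|\to\infty$, and $f_n/\|f_n\|\to0$ weakly in $L^2(E;m)$.
\end{lem}

\begin{proof}
Since $c_n\to0$, we have $f_n\to e^{\alpha\rho}$ pointwise.
Fatou's lemma and (B) give $\|f_n\|\to\infty$.
As $0\le f_n\le e^{\alpha\rho}$, the unit vectors $f_n/\|f_n\|$ then tend to $0$ uniformly on compact sets.
They therefore tend to $0$ weakly, because $C_0(E)$ is dense in $L^2(E;m)$.
\end{proof}

\begin{lem}\label{lem:energy}
For every $n\ge1$, we have $\cE(f_n,f_n)\le\Lambda_\rho(\alpha)\,(\|f_n\|+2)^2$.
\end{lem}

\begin{proof}
Let $g_n=(v_n+c_n){\bf 1}_{K_n}=f_n+2c_n{\bf 1}_{K_n}$.
Then $\|g_n\|\le\|f_n\|+2$ by \eqref{eq:choice}.
For the local part, \eqref{eq:chain} gives
\begin{equation}\label{eq:local}
\en{f_n}=\alpha^2v_n^2\,{\bf 1}_{\{v_n>c_n\}}\,\en{\rho}\le\alpha^2g_n^2\,\en{\rho}.
\end{equation}

For the jump part, we claim that
\begin{equation}\label{eq:pointwise}
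(f_n(x)-f_n(y))^2\le\varphi\bigl(\alpha(\rho(x)-\rho(y))\bigr)\left(g_n(x)^2+g_n(y)^2\right),
\quad x,y\in E.
\end{equation}
The left side vanishes unless $x$ or $y$ lies in $K_n$, so assume that one of them does.
Since $g_n^2\ge v_n^2+c_n^2$ on $K_n$ and $v_n=c_n$ off $K_n$, we have
\[
v_n(x)^2+v_n(y)^2\le g_n(x)^2+g_n(y)^2.
\]
Taking maxima and minima preserves Lipschitz bounds, and so
\[
|\log v_n(x)-\log v_n(y)|\le\alpha|\rho(x)-\rho(y)|.
\]
As $\varphi(t)$ increases with $|t|$, the claim follows by putting $a=v_n(x)$ and $b=v_n(y)$ in the identity
\[
(a-b)^2=\left(1-\frac{2ab}{a^2+b^2}\right)(a^2+b^2)=\varphi(\log a-\log b)\,(a^2+b^2).
\]

We insert \eqref{eq:local} and \eqref{eq:pointwise} into Assumption \ref{assum:BD}.
By the symmetry of $J(x,\dd y)m(\dd x)$, the terms $g_n(x)^2$ and $g_n(y)^2$ contribute equally.
Thus $\cE(f_n,f_n)\le\Lambda_\rho(\alpha)\|g_n\|^2$, which proves the lemma.
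\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Proposition \ref{prop:persson} and the two lemmas give
\[
\lambda_e\le\liminf_{n\to\infty}\frac{\cE(f_n,f_n)}{\|f_n\|^2}
\le\Lambda_\rho(\alpha)\lim_{n\to\infty}\left(1+\frac{2}{\|f_n\|}\right)^2=\Lambda_\rho(\alpha).
\qedhere
\]
\end{proof}

\subsection{Infinite volume}

From now on, Assumptions \ref{assum:BD}, \ref{assum:length} and \ref{assum:compact} are all in force.
Since $1\le\cosh t\le e^{t^2/2}$, we have $2\varphi(t)\le t^2\wedge2$.
Using the bound $t^2$ where $d(x,y)\le F_r(x,y)$, and the bound $2$ elsewhere, we obtain
\begin{equation}\label{eq:M}
\Lambda_{\rho_r}(\alpha)\le\alpha^2M_1(r)+2M_2(r),\quad \alpha,r>0.
\end{equation}
It remains to check (A) and (B). Define
\[
\mu_r=\liminf_{R\to\infty}\frac1R\log m(K_{\rho_r}(R)).
\]

\begin{thm}[{\cite[Theorem 3.2]{S25}}]\label{thm:infinite}
If $m(E)=\infty$ and $\mu_r$ is finite for at least one $r>0$, then
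\[
\lambda_e\le\inf_{r>0}\left(\frac{\mu_r^2}{4}M_1(r)+2M_2(r)\right).
\]
\end{thm}

\begin{proof}
Fix $r$ with $\mu_r<\infty$, and let $\rho=\rho_r$ and $\alpha>\mu_r/2\ge0$.
Condition (A) holds by the definition of $\mu_r$.
Condition (B) holds because $e^{2\alpha\rho}\ge1$ on $K_\rho(1)^c$, which has infinite measure.
Apply Theorem \ref{thm:main} and \eqref{eq:M}, and let $\alpha\downarrow\mu_r/2$.
\end{proof}

\subsection{Finite volume}

Define
\[
\nu_r=\liminf_{R\to\infty}\frac{-1}{R}\log m(K_{\rho_r}(R)^c).
\]
The next result is \cite[Theorem 3.6]{S25} without its hypothesis that $(\cE,\cF)$ is recurrent.

\begin{thm}\label{thm:finite}
If $m(E)<\infty$ and $\nu_r$ is finite for at least one $r>0$, then
\[
\lambda_e\le\inf_{r>0}\left(\frac{\nu_r^2}{4}M_1(r)+2M_2(r)\right).
\]
\end{thm}

\begin{proof}
Fix $r$ with $\nu_r<\infty$, and let $\rho=\rho_r$ and $\alpha>\nu_r/2\ge0$.
Condition (A) holds because $m(E)<\infty$.
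Condition (B) holds because, by the definition of $\nu_r$,
\[
\int_Ee^{2\alpha\rho}\,\dd m\ge\limsup_{R\to\infty}e^{2\alpha R}\,m(K_\rho(R)^c)=\infty.
\]
Apply Theorem \ref{thm:main} and \eqref{eq:M}, and let $\alpha\downarrow\nu_r/2$.
\end{proof}

\begin{rem}
In the two infima we have read a term with $\mu_r=\infty$ or $\nu_r=\infty$ as $+\infty$.
The theorems remain true under the convention $\infty\cdot0=0$.
Indeed, suppose that $M_1(r)=0$, and let $f=\Phi(\rho_r)$ with $\Phi\ge0$ a compactly supported $C^1$ function.
Only big jumps change $\rho_r$, and $\en{f}=0$, so
\[
\cE(f,f)\le\iint_{\rho_r(x)\ne\rho_r(y)}(f(x)^2+f(y)^2)\,J(x,\dd y)m(\dd x)\le2M_2(r)\|f\|^2.
\]
Under the hypotheses of either theorem $E$ is noncompact, so $\rho_r$ is unbounded above.
Hence there are infinitely many such $f$ with norm one and disjoint supports,
and Proposition \ref{prop:persson} gives $\lambda_e\le2M_2(r)$.
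\end{rem}

\end{document}
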